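\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Theorem \ref{thm:even}}
\newtheorem*{mainB}{Theorem \ref{thm:two}}
\newtheorem*{mainC}{Corollary \ref{cor:ratio}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{n_{\geq 0}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal separation for the inertia bound on graph powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the weighted inertia bound of a graph power can be from its independence number. Abiad, van de Berg and Mattheus (2026) found graphs of order $N$ with $k$-independence number two whose $k$-th power has inertia bound $\widetilde\Omega(N^{1/(2k)})$. We show that the largest ratio between the two parameters has order $\sqrt{N\log N}$ for every even $k$ and order $N/\log^2N$ for every odd $k$. For even $k$ we solve the whole extremal problem up to constant factors: if the $k$-independence number is at most $s$, then the largest inertia bound has order $\sqrt{sN\log(eN/s)}$ for all $3\le s\le N$. The case $s=2$ is an exception, with order $\sqrt{N/\log N}$ for both parities. The proofs use the geometry of indefinite Hermitian forms, a matrix analogue of Harris's inequality and random intersection graphs.
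\end{abstract}

\section{Introduction}

The inertia bound estimates the independence number $\alpha(G)$ of a graph $G$ by counting signs of eigenvalues. It goes back to Cvetkovi\'c \cite{Cve}, and its weighted form was used by Calderbank and Frankl \cite{CF}. A \emph{weighted adjacency matrix} of $G$ is a Hermitian matrix $B$ whose non-zero entries all lie on edges of $G$. We write $\nn(B)$ for its number of non-negative eigenvalues.

\begin{theorem}[Weighted inertia bound, cf.\ \cite{CF}]
Every weighted adjacency matrix $B$ of $G$ satisfies $\alpha(G)\le\nn(B)$.
\end{theorem}

Let $\nn(G)$ be the minimum of $\nn(B)$ over all such $B$. Sinkovic \cite{Sin} found a graph for which no real weights give equality, and Kwan and Wigderson \cite{KW} obtained polynomially large gaps. Tang, Zhang and Elphick \cite{TZE} found $n$-vertex graphs with $\alpha(G)=2$ and $\nn(G)=\Omega(n^{1/9})$. Chen and Zhang \cite{CZ} raised this exponent to $1/3$, and proved that $\nn(G)/\alpha(G)=\Theta(n/\log^2n)$ for almost all graphs.

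The power $G^k$ joins the vertices at distance at most $k$ in $G$, and $\alpha_k(G)=\alpha(G^k)$ is the \emph{$k$-independence number}. Abiad, van de Berg and Mattheus \cite{ABM} started the study of separation for graph powers. To discuss it, we define
\[
f_k(N,s)=\max\{\nn(G^k): |V(G)|\le N,\ \alpha_k(G)\le s\}.
\]
Using random Cayley graphs, they proved $f_k(N,2)=\widetilde\Omega(N^{1/(2k)})$ for fixed $k\ge3$, and obtained the exponent $1/6$ for $k=2$. They asked whether such separation results are best possible. Our main result gives the optimal separation for all even powers.

\begin{mainA}
Fix an even $k\ge2$. There is $c_k>0$ such that for all $3\le s\le N$,
\[
c_k\sqrt{sN\ln(eN/s)}\le f_k(N,s)\le 2\sqrt{sN\ln(eN/s)}.
\]
\end{mainA}

The condition $s\ge3$ is necessary, because for $s=2$ the answer is smaller by a logarithmic factor.

\begin{mainB}
For every fixed $k\ge1$ we have $f_k(N,2)=\Theta(\sqrt{N/\log N})$.
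\end{mainB}

So the exponent does not decay with $k$. What matters is the parity of $k$.

\begin{mainC}
Fix $k\ge1$. The maximum of $\nn(G^k)/\alpha_k(G)$ over graphs with at most $N$ vertices is $\Theta(\sqrt{N\log N})$ if $k$ is even and $\Theta(N/\log^2N)$ if $k$ is odd.
\end{mainC}

The odd half of this corollary follows quickly from \cite{CZ} and a theorem of Erd\H os. The main work is the case $s=3$ of Theorem~\ref{thm:even}. Our starting point is the method of Chen and Zhang, who rescale a weighted adjacency matrix and then bound its Frobenius norm by a log-determinant potential. Lemma~\ref{lem:cuts} is their potential argument, run with vector-valued entries. Their method assigns one vector to each vertex, and on our graphs this would lose a factor $\log N$. We recover this factor by showing that Kneser graphs force subspaces of logarithmic dimension into every weighting.

Section~\ref{sec:powers} contains the elementary facts on powers and Section~\ref{sec:tools} the tools for lower bounds. The constructions are in Sections~\ref{sec:even} and~\ref{sec:all}.

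\subsubsection*{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The orthogonal projection onto a subspace $U$, or onto the column space of a matrix $U$, is $\Pi_U$. An event holds with high probability if its probability is $1-o(1)$. The parameters $n$ and $m$ are always sufficiently large.

We use Freedman's inequality \cite{Fre} in the following form. Let a martingale have increments at most $B$. The probability that at some time it has increased by at least $a$, while the sum of its conditional variances so far is at most $V$, is at most
\begin{equation}\label{eq:freedman}
\min\Big\{\exp\Big(-\frac{a^2}{2V+2aB}\Big),\ \Big(\frac{eV}{aB}\Big)^{a/B}\Big\}.
\end{equation}
We also use two inequalities of Tropp. If independent positive semidefinite $d\times d$ matrices have norm at most $B$, and the expectation of their sum has norm at most $B$, then their sum has norm at least $tB$ with probability at most $d(e/t)^t$ (matrix Chernoff \cite{Tro12}). If a $d\times d$ matrix martingale starts at zero, has increments $\Delta_i$ of norm at most $B$, and the sums of the conditional expectations of $\Delta_i\Delta_i^*$ and of $\Delta_i^*\Delta_i$ have norm at most $V$, then its norm ever reaches $a$ with probability at most $2d\exp(-a^2/(2V+2aB))$ (matrix Freedman \cite{Tro11}).

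\section{The structure of graph powers}\label{sec:powers}

The parameter $\nn$ is additive over disjoint unions and does not decrease when edges are deleted. By interlacing, it does not increase when vertices are deleted. It is at most the number of cliques needed to cover the vertices, because the adjacency matrix of a clique has exactly one non-negative eigenvalue.

\begin{lemma}\label{lem:gadget}
Let $H$ have $n$ vertices. There is a graph $G$ with $\alpha_k(G)=\alpha(H)$ and $\nn(G^k)\ge\nn(H)$ whose order is
\begin{itemize}
\item at most $kn+1$, if $k$ is odd;
\item at most $kn+|\Omega|$, if $k$ is even and $H$ is the intersection graph of non-empty sets $S_v\subseteq\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=2j+1$, add to $H$ an apex adjacent to all vertices, and attach to each $v\in V(H)$ a path of length $j$ with end $v'$. Two ends $u',v'$ are at distance $k$ if $uv\in E(H)$ and at distance $k+1$ otherwise. The ends are at distance $j+1$ from the apex, and all other vertices are within distance $j$ of it.

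For $k=2j$, take a clique on $\Omega$ and an independent set on $V(H)$. Join each $v$ to $S_v$ and attach to it a path of length $j-1$ with end $v'$. Distances between ends are as before. The ends are at distance $j$ from $\Omega$, and all other vertices are within distance $j-1$ of it.

In both cases the ends induce $H$ in $G^k$, and every other vertex of $G^k$ is adjacent to everything.
\end{proof}

Even powers have small clique covers. The split into small and large sets below is familiar from set packing, see e.g.\ \cite{HKT}.

\begin{lemma}\label{lem:upper}
For even $k$ and $1\le s\le N$ we have $f_k(N,s)\le2\sqrt{sN\ln(eN/s)}$.
\end{lemma}

\begin{proof}
Balls of radius $k/2$ in $G$ are cliques of $G^k$. If a set meets every ball, then the balls centred in that set cover $G$. So it suffices to find a small set meeting every ball.

Put $L=\ln(eN/s)$ and $d=\sqrt{NL/s}$, so $1\le d\le N/s$. Take a maximal disjoint family of balls of size less than $d$. It has at most $\alpha_k(G)\le s$ members, and its union meets every ball of size less than $d$. Next pick each vertex with probability $(\ln d)/d$. In expectation at most $N/d$ balls of size at least $d$ are missed, and we add their centres. Some outcome uses at most $sd+N(1+\ln d)/d\le 2\sqrt{sNL}$ vertices in total.
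\end{proof}

\section{Lower bounds on the weighted inertia bound}\label{sec:tools}

Equip $\C^\nu$ with the form $[z,z']=z^*Jz'$, where $J=\mathrm{diag}(I_R,-I_{\nu-R})$. Put $I_+=(I+J)/2$ and $z^+=I_+z$. A \emph{representation} of a graph $H$ is a family of linearly independent vectors $z_v$, $v\in V(H)$, such that $[z_v,z_v]>0$, such that $[z_u,z_v]=0$ for distinct non-adjacent $u,v$, and such that the form is non-degenerate on the span of every subfamily.

Every graph $H$ has a representation with $R=\nn(H)$. Indeed, let $B$ be an optimal weighted adjacency matrix. For small $\varepsilon>0$ the matrix $B+\varepsilon I$ has $R$ positive eigenvalues and no singular principal submatrix. Write it as $Z^*JZ$ and take the columns of $Z$. The group $\mathrm U(J)=\{g:g^*Jg=J\}$ maps representations to representations.

\subsection{Representations can be balanced}

The first lemma is an indefinite analogue of Forster's isotropic position \cite{For}. It replaces the diagonal scalings of \cite{KW,CZ}.

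\begin{lemma}\label{lem:balance}
Let $\mathcal Z_1,\dots,\mathcal Z_t$ be non-empty compact sets of matrices $Z$ with $Z^*JZ$ non-singular, and let $w_1,\dots,w_t\ge0$. There are a positive definite $g\in\mathrm U(J)$ and random matrices $Z_i$, each supported on finitely many maximizers of $\det(Z^*g^2Z)$ over $\mathcal Z_i$, such that $\Sigma=\sum_iw_i\E\Pi_{gZ_i}$ satisfies
\begin{equation}\label{eq:balance}
\Sigma-J\Sigma J=\tfrac1{100}(I-g^2)(I+g^2)^{-1}.
\end{equation}
In particular $\|\Sigma-J\Sigma J\|\le\frac1{100}$.
\end{lemma}

\begin{proof}
On the closed set $\mathrm U(J)$ consider the function
\[
\sum_iw_i\max_{Z\in\mathcal Z_i}\ln\det(Z^*g^*gZ)+\tfrac1{100}\ln\det(I+g^*g).
\]
As $-g^*g\preceq J\preceq g^*g$, we have $\det(Z^*g^*gZ)\ge|\det(Z^*JZ)|$. So the sum is bounded below, while the last term tends to infinity with $\|g\|$. Hence there is a minimizer $g$. We may replace it by $(g^*g)^{1/2}\in\mathrm U(J)$, so that $g$ is positive definite and $JgJ=g^{-1}$.

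If $X$ is Hermitian and $XJ=-JX$, then $e^{\tau X}g\in\mathrm U(J)$ for real $\tau$. Along this curve, the two log-determinants have derivatives $2\tr(X\Pi_{gZ})$ and $2\tr(XK)$ at $\tau=0$, where $K=g^2(I+g^2)^{-1}$. The one-sided derivative of a maximum over a compact smooth family is the largest derivative among the maximizers \cite{Dan}. Our function has non-negative derivative in every direction $X$. By the separation theorem, some convex combination of maximizers therefore gives $\tr X(\Sigma+K/100)=0$ for all these $X$. This says that $\Sigma+K/100$ commutes with $J$. Since $JKJ=(I+g^2)^{-1}$, we obtain \eqref{eq:balance}.
\end{proof}

For a graph $\Gamma$ on an ordered vertex set define its \emph{$b$-mass} as
\[
\Lambda_b(\Gamma)=\sup\sum_{y<x}\|\Pi_{V_y}v_x\|^2.
\]
The supremum is over unit vectors $v_x$ and $b$-dimensional subspaces $V_y$, in a complex Euclidean space of any dimension, such that $v_x\perp V_y$ for every edge $xy$ with $y<x$. Adding edges or deleting vertices cannot increase $\Lambda_b$.

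\begin{lemma}\label{lem:mass}
Let $V_1,\dots,V_n$ be independent, finitely supported random $b$-dimensional subspaces of $\C^\nu$. Let $\Gamma$ join distinct $x,y$ when $[V_x,V_y]=0$. If $\Sigma=\sum_x\E\Pi_{V_x}$ satisfies $\|\Sigma-J\Sigma J\|\le1$ and $\tr(I_+\Sigma)\ge\tau bn>0$, then
\[
R\ge\frac{\tau^2bn^2}{2n+2\E\Lambda_b(\Gamma)}.
\]
\end{lemma}

\begin{proof}
Cauchy--Schwarz on the first $R$ diagonal entries of $\Sigma$, followed by the hypothesis and independence, gives
\[
\frac{(\tau bn)^2}R\le\tr\Sigma^2\le bn+\tr(\Sigma J\Sigma J)\le2bn+2\,\E\sum_{y<x}\|\Pi_{V_y}J\Pi_{V_x}\|_F^2.
\]
Using orthonormal bases of the spaces $JV_x$, the last sum splits into $b$ sums, each at most $\Lambda_b(\Gamma)$.
\end{proof}

For example, apply Lemma~\ref{lem:balance}, with unit weights, to the single vectors of a representation of the complement of an $n$-vertex graph $\Gamma$. Since $[z,z]>0$ means $\|z^+\|^2>\|z\|^2/2$, Lemma~\ref{lem:mass} applies with $b=1$ and $\tau=1/2$. Thus
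\begin{equation}\label{eq:scalar}
\nn(\overline\Gamma)\ge\frac{n^2}{8n+8\Lambda_1(\Gamma)}.
\end{equation}
This case is essentially in \cite{CZ}. Our next aim is to take $b$ of order $\log n$.

\subsection{Kneser graphs force large subspaces}

A matrix-valued function $X$ on sets is \emph{increasing} if $X(S)\preceq X(S')$ whenever $S\subseteq S'$. For diagonal matrices, the next lemma follows from the inequalities of Harris \cite{Har} and Markov.

\begin{lemma}\label{lem:harris}
Let $S$ be a random subset of a finite set, with elements chosen independently. Let $X$ be increasing and positive semidefinite, and let $a>\|\E X(S)\|$. Then
\[
\PP(\|X(S)\|<a)\ge\det\big(I-\E X(S)/a\big).
\]
\end{lemma}

\begin{proof}
For $A\succeq0$ put $\psi(A)=\det(I-A/a)$ if $\|A\|<a$, and $\psi(A)=0$ otherwise. Let $D\succeq0$. On $\tau\ge0$ the function $\psi(A+\tau D)$ is either zero or equal to $\psi(A)\prod_i\max(1-\tau d_i,0)$, where the $d_i\ge0$ are the eigenvalues of $(aI-A)^{-1}D$. It is convex, being a product of non-negative, non-increasing convex functions.

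Reveal the elements one at a time. At each step the two possible conditional expectations of $X(S)$ differ by a positive semidefinite matrix. So Jensen's inequality applies at each step, and gives $\E\psi(X(S))\ge\psi(\E X(S))$. Finally, $\psi(A)$ is at most the indicator of $\|A\|<a$.
\end{proof}

Let $m$ be a multiple of $1000$ and let $\cT$ be the family of subsets of $[m]$ of size $0.4m$. No three members of $\cT$ are pairwise disjoint. Let $Y$ be a uniformly random subset of $[m]$ of size $0.404m$, and let $Y_0$ contain each element independently with probability $0.401$. It will be important in Section~\ref{sec:even} that $Y$ is only slightly larger than the members of $\cT$.

\begin{lemma}\label{lem:robust}
There is an absolute constant $\gamma>0$ with the following property. Let $X$ be an increasing function on subsets of $[m]$, with values $0\preceq X\preceq I$ of any order. Suppose that $\|\E X(Y_0)\|\le0.41$ and that $\|X(T)\|\ge1/2$ for all $T\in\cT$. Then, with probability at least $10^{-6}$, the matrix $X(Y)$ has more than $\gamma m$ eigenvalues exceeding $10^{-6}$.
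\end{lemma}

\begin{proof}
Put $\varepsilon=10^{-6}$. Call $S$ \emph{heavy} if $X(S)$ has more than $\gamma m$ eigenvalues exceeding $\varepsilon$. Supersets of heavy sets are heavy. Suppose that $\PP(Y\text{ is heavy})<\varepsilon$.

Split $[m]$ at random into equal parts $B_1,\dots,B_{1000}$. Each $Y_0\cup B_j$ has a permutation-invariant distribution and, with high probability, size at most $0.404m$. So it is heavy with probability at most $\varepsilon+o(1)$. Fix a partition with $\sum_j\PP(Y_0\cup B_j\text{ is heavy})\le0.002$.

We reveal the sets $Y_0\cap B_j$ in turn and choose $T_j\subseteq Y_0\cap B_j$. Before step $j$, define for $S\subseteq B_j$
\[
X_j(S)=\E X\big(T_1\cup\dots\cup T_{j-1}\cup S\cup(Y_0\cap B_{>j})\big),
\]
where only $Y_0\cap B_{>j}$ is averaged. Put $A_0=\E X(Y_0)$ and $A_j=X_j(T_j)$. Then $X_j$ is increasing, and $X_j(Y_0\cap B_j)$ has conditional mean $A_{j-1}$.

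Let $h_j$ be the conditional probability, before step $j$, that $Y_0\cup B_j$ is heavy. On a set that is not heavy, $X$ is at most $\varepsilon I$ plus a positive semidefinite matrix of trace at most $\gamma m$. By averaging and monotonicity there is $K_j\succeq0$ with $\tr K_j\le\gamma m$ and
\[
X_j(S)\preceq(\varepsilon+h_j)I+K_j\qquad\text{for all }S\subseteq B_j.
\]
Let $W$ be spanned by the eigenvectors of $K_j$ with eigenvalue at least $\varepsilon$, so $\dim W\le\gamma m/\varepsilon$. Let $\mathcal D$ consist of the sets $S\subseteq B_j$ for which the compression of $X_j(S)$ to $W$ has norm less than $\|A_{j-1}\|+\varepsilon$. This family is closed under taking subsets. By Lemma~\ref{lem:harris} it contains $Y_0\cap B_j$ with probability at least $(\varepsilon/2)^{\gamma m/\varepsilon}$.

Choose $T_j$ to be a largest subset of $Y_0\cap B_j$ in $\mathcal D$. The number of discarded elements is the Hamming distance from $Y_0\cap B_j$ to $\mathcal D$. By the bounded differences inequality, this distance is $O(\sqrt\gamma\,m)$ with high probability. We fix $\gamma$ so small that this bound is at most $10^{-7}m$. Then $\bigcup_jT_j$ has at least $0.4m$ elements with high probability, and so $\E\|A_{1000}\|\ge1/2-o(1)$.

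On the other hand, the norm of a positive semidefinite matrix is at most the sum of the norms of its compressions to $W$ and $W^\perp$. Hence $\|A_j\|\le\|A_{j-1}\|+3\varepsilon+h_j$. This gives $\E\|A_{1000}\|\le0.41+0.003+0.002$, a contradiction.
\end{proof}

Call a subspace \emph{$\delta$-positive} if all its vectors satisfy $\|z^+\|^2\ge\delta\|z\|^2$.

\begin{lemma}\label{lem:kneser}
There is an absolute constant $0<\delta<1/10$ with the following property. Let $(z_T)_{T\in\cT}$ be a representation of the intersection graph of $\cT$, and put $U_S=\mathrm{span}\{z_T:T\subseteq S\}$. With probability at least $\delta$, the space $U_Y$ contains a $\delta$-positive subspace of dimension at least $2\delta m$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:balance} to one basis of each non-zero $U_S$, with weight $\PP(Y_0=S)$. We get $g$ such that $\Sigma=\E\Pi_{gU_{Y_0}}$ satisfies \eqref{eq:balance}. We first prove the statement for $gU_Y$, and then undo $g$.

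The function $X(S)=I_+\Pi_{gU_S}I_+$ is increasing, and $\|X(T)\|\ge1/2$ for $T\in\cT$. Let $w=w^+$ be a unit eigenvector of $\E X(Y_0)$ for its largest eigenvalue $\mu$, and put $a(S)=\Pi_{gU_S}w$. Then $\E\|a(Y_0)\|^2=\mu$. By \eqref{eq:balance}, $\E a(Y_0)=\mu w+w'$, where $I_+w'=0$ and $\|w'\|\le0.01$.

Let $Y_0,Y_0'$ be disjoint copies of $Y_0$, coupled independently over the elements of $[m]$. Then $[a(Y_0),a(Y_0')]=0$. The two indicators of an element have correlation $-\kappa$, where $\kappa=0.401/0.599<0.67$. Expanding $a$ in the orthonormal product basis for $Y_0$, we get
\[
0=\sum_{S\subseteq[m]}(-\kappa)^{|S|}[\hat a(S),\hat a(S)]\ge\mu^2-10^{-4}-0.67(\mu-\mu^2).
\]
Hence $\mu\le0.41$, and Lemma~\ref{lem:robust} applies. The matrices $I_+\Pi I_+$ and $\Pi I_+\Pi$ have the same eigenvalues for any orthogonal projection $\Pi$. So with probability at least $10^{-6}$, the space $gU_Y$ has a $10^{-6}$-positive subspace $V$ of dimension at least $\gamma m$.

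Put $\xi=10^{-4}$. Let $E$ be spanned by the eigenvectors of $g$ with eigenvalue below $1/(1+\xi)$, and let $d=\dim E$. As $JgJ=g^{-1}$, the space $JE$ is spanned by those with eigenvalue above $1+\xi$. Put $E_0=(E+JE)^\perp$.

Suppose first that $d\le\gamma m/4$. Then $\dim(V\cap E_0)\ge\gamma m/2$. On $E_0$ we have $\|g^{-1}z-z\|\le\xi\|z\|$. So $g^{-1}(V\cap E_0)\subseteq U_Y$ is $10^{-7}$-positive, and we are done.

Suppose now that $d>\gamma m/4$. Put $D=\Pi_E-\Pi_{JE}$ and $\theta=10^{-7}$. By \eqref{eq:balance},
\[
\E\tr(D\Pi_{gU_{Y_0}})=\tr\big(\Pi_E(\Sigma-J\Sigma J)\big)\ge\xi d/200\ge4\theta d.
\]
Every compression of $D$ has at most $d$ positive eigenvalues, all at most $1$. So with probability at least $2\theta$ the compression to $gU_{Y_0}$ has trace at least $2\theta d$, and then at least $\theta d$ of its eigenvalues are at least $\theta$. On the span of the corresponding eigenvectors we have $z^*Dz\ge\theta\|z\|^2$, that is,
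\[
(1-\theta)\|\Pi_Ez\|^2\ge(1+\theta)\|\Pi_{JE}z\|^2+\theta\|\Pi_{E_0}z\|^2.
\]
The map $g^{-1}/(1+\xi)$ expands $E$ and does not expand $JE$ or $E_0$. So $v=g^{-1}z$ also satisfies $v^*Dv\ge\theta\|v\|^2$. Since $JDJ=-D$, we have $v^*Dv\le2\|v^+\|\|v\|$. Thus $U_{Y_0}$ has a $(\theta^2/4)$-positive subspace of dimension at least $\theta\gamma m/4$. Finally, $Y_0$ and $Y$ can be coupled so that $Y_0\subseteq Y$ with high probability.
\end{proof}

We now combine many copies of $\cT$. Let $\bY=(Y_1,\dots,Y_n)$ consist of independent copies of $Y$.

\begin{theorem}\label{thm:fibres}
Put $b=\lfloor\delta m\rfloor$. Let $H$ be a graph on $[n]\times\cT$ in which $(x,T)$ and $(x,T')$ are non-adjacent whenever $T\cap T'=\emptyset$. For each value of $\bY$, let $\Gamma_\bY$ be a graph on $[n]$ such that $(x,T)$ and $(y,T')$ are non-adjacent in $H$ whenever $xy\in E(\Gamma_\bY)$, $T\subseteq Y_x$ and $T'\subseteq Y_y$. Then
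\[
\nn(H)\ge\frac{\delta^4bn^2}{2n+2\E\Lambda_b(\Gamma_\bY)}.
\]
\end{theorem}

\begin{proof}
Take a representation with $R=\nn(H)$, and put $U_{x,Y}=\mathrm{span}\{z_{x,T}:T\subseteq Y\}$. This space is non-degenerate and has dimension $\binom{0.404m}{0.4m}\ge2b$. So it has a subspace $U'_{x,Y}$ that is either positive definite of dimension $b$, or negative definite of codimension less than $b$. Let $\mathcal Z_{x,Y}$ be the compact set of matrices $Z$ with $b$ columns in $U'_{x,Y}$ and $Z^*JZ=\pm I$.

Apply Lemma~\ref{lem:balance} to these sets, weighted by the probability of $Y$. We obtain $g$ and random matrices $Z_{x,Y}$, which we take independent of each other and of $\bY$. Let $V_x$ be the column space of $gZ_{x,Y_x}$.

By Lemma~\ref{lem:kneser}, with probability at least $\delta$ the space $gU_{x,Y_x}$ contains a $\delta$-positive subspace of dimension $2b$. We claim that $V_x$ is then $\delta$-positive. This is clear if $U'=U'_{x,Y_x}$ is positive definite. Otherwise $-[\cdot,\cdot]$ is an inner product on $U'$, and for non-zero $z\in U'$,
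\[
\frac{\|gz\|^2}{-[z,z]}=\Big(1-\frac{2\|(gz)^+\|^2}{\|gz\|^2}\Big)^{-1}.
\]
The space $gU'$ contains a $\delta$-positive subspace of dimension $b$. So the $b$ largest eigenvalues of the form $\|gz\|^2$, relative to this inner product, are at least $1/(1-2\delta)$. By interlacing, they are the eigenvalues of $Z^*g^2Z$ whenever $Z$ maximizes the determinant. This proves the claim.

So Lemma~\ref{lem:mass} applies with $\tau=\delta^2$. It gives the theorem, since $[V_x,V_y]=0$ on the edges of $\Gamma_\bY$.
\end{proof}

\subsection{Random zero patterns have small mass}

The next proof follows Chen and Zhang \cite{CZ}, who treat scalar entries and $G(n,p)$. The additional observation is that vector entries of dimension up to $\ln n$ cost only a constant factor.

\begin{lemma}\label{lem:cuts}
Let $1\le b\le\ln n$ and $0<\rho\le1$. Let $\Gamma$ be a random graph on $[n]$ and $\mathcal B$ an event. Suppose that
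\begin{equation}\label{eq:hit}
\PP\big(\mathcal B\text{ and }F\cap E(\Gamma)=\emptyset\big)\le n^ne^{-\rho|F|}
\end{equation}
for every set $F$ of pairs whose smaller elements are all congruent modulo $b$. Then, outside an event of probability at most $n^{-n}$, the event $\mathcal B$ implies $\Lambda_b(\Gamma)=O(bn\ln n/\rho)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Fix a residue class $C$, and consider only pairs $xy$ with $y<x$ and $y\in C$. We show that they contribute $O(n\ln n/\rho)$.

Given $v_x$ and $V_y$ as in the definition of $\Lambda_b$, let $P$ be the Gram matrix of all the $v_x$ together with orthonormal bases of the $V_y$, $y\in C$. It has order at most $3n$. Its block $P_{xy}\in\C^b$ has norm $\|\Pi_{V_y}v_x\|$. Let $\mathcal P$ be the compact convex set of positive semidefinite matrices of this shape whose diagonal blocks are $\preceq I$. On $\mathcal P$ the strictly concave function $\Phi(Q)=\ln\det(I+Q)$ takes values in $[0,3n]$.

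Fix a $\frac12$-net of at most $5^{2b}$ points in the unit sphere of $\C^b$. We build a tree of convex sets with root $\mathcal P$, not depending on $\Gamma$. If $\Phi$ is maximized on a node $\mathcal Q$ at $Q$, the children of $\mathcal Q$ are the non-empty sets
\[
\{Q'\in\mathcal Q:\mathrm{Re}\,w^*(Q'_{xy}-Q_{xy})\ge\theta\},
\]
where $xy$ is a pair, $w$ is in the net and $\theta\in\{2^{-1},\dots,2^{-n}\}$. There are at most $n^7$ children.

Passing to such a child lowers the maximum of $\Phi$ by at least $\theta^2/8$. Indeed, for $Q'$ in the child put $\Delta=Q'-Q$ and $A=I+Q+\tau\Delta$ with $0\le\tau\le1$. The derivative of $\ln\det A$ at $\tau=0$ is non-positive. The second derivative is $-\|A^{-1/2}\Delta A^{-1/2}\|_F^2\le-\theta^2/4$, because $\|\Delta_{xy}\|\ge\theta$ and the diagonal blocks of $A$ are $\preceq2I$.

Put $d=\lceil8\ln n/\rho\rceil$. To a node at depth $i$ with maximizer $Q$, assign the set $F$ of the $(n+i)d$ pairs with largest $\|Q_{xy}\|$, if there are that many pairs. By \eqref{eq:hit}, the probability that $\mathcal B$ holds and some assigned set misses $\Gamma$ is at most $\sum_in^{7i+n-8(n+i)}\le n^{-n}/b$. Assume that all assigned sets meet $\Gamma$.

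Let $a_1\ge a_2\ge\cdots$ be the numbers $\|P_{xy}\|$, followed by zeros. We walk down the tree through nodes containing $P$. At depth $i$ put $a=a_{(n+i)d}$, and stop if $a<1/n$. Otherwise some pair has $\|P_{xy}-Q_{xy}\|\ge a/2$. For if not, every pair of $F$ would have $\|Q_{xy}\|>a/2$ and hence $P_{xy}\neq0$, although $F$ contains an edge. So some child with $\theta\ge a/8$ contains $P$, and we move to it.

The maximum of $\Phi$ drops by at least $a^2/512$ in this step. Hence the values $a^2$ over all steps sum to at most $1536n$. Grouping the $a_j$ into runs of length $d$ gives $\sum_ja_j^2\le nd+1536nd+1$. It remains to sum over the $b$ classes.
\end{proof}

\section{Optimal separation for even powers}\label{sec:even}

\begin{theorem}\label{thm:even}
Fix an even $k\ge2$. There is $c_k>0$ such that for all $3\le s\le N$,
\[
c_k\sqrt{sN\ln(eN/s)}\le f_k(N,s)\le 2\sqrt{sN\ln(eN/s)}.
\]
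\end{theorem}

We give the construction and the deduction first. Three lemmas used on the way are proved afterwards.

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For the lower bound it suffices to treat $s=3$, since disjoint unions give $f_k(N,s)\ge t f_k(\lfloor N/t\rfloor,3)$ with $t=\lfloor s/3\rfloor$.

Let $m$ be the largest multiple of $1000$ below $10^{-4}\ln n$, so $4^m\le n^{0.00014}$. Put $b=\lfloor\delta m\rfloor$ and $q=\lceil n^{0.501}\rceil$. Choose an integer $\ell$ such that
\[
r:=0.404m\ell=(0.495+o(1))\,q\ln n,
\]
and let $\Omega$ be a set of size $qr$. Independently for each $x\in[n]$, choose $m$ pairwise disjoint $\ell$-subsets of $\Omega$ uniformly at random. We call them the \emph{layers} of $x$. For $T\subseteq[m]$ let $S_{x,T}$ be the union of the layers of $x$ indexed by $T$. For $T\in\cT$ this set has size $r'=r/1.01$, and
\begin{equation}\label{eq:rprime}
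r'^2/|\Omega|\ge0.4852\ln n.
\end{equation}

Let $\Gamma^*$ be the graph on $[n]$ joining distinct $x,y$ when $S_{x,T}\cap S_{y,T'}=\emptyset$ for some $T,T'\in\cT$. Let $D_x$ be the set of all $y<x$ that lie in a $K_4$ of $\Gamma^*$ with largest vertex $x$. Let $H$ be the intersection graph of the sets $S_{x,T}$, $(x,T)\in[n]\times\cT$, with all edges between $\{x\}\times\cT$ and $\{y\}\times\cT$ added whenever $y\in D_x$. The hypotheses of Theorem~\ref{thm:fibres} hold with
\[
E(\Gamma_\bY)=\{xy: y<x,\ y\notin D_x,\ S_{x,Y_x}\cap S_{y,Y_y}=\emptyset\}.
\]
Let $\cA$ be the event that all of the following hold.
\begin{description}
\item[(A1)] $|S_{x,[m]}\cap S_{y,[m]}|\le\ln^2n$ for all $x\ne y$.
\item[(A2)] $\Gamma^*$ has degrees at most $n^{0.52}$ and codegrees at most $n^{0.04}$.
\item[(A3)] Any $v\le20$ vertices span at most $2.1v$ edges of $\Gamma^*$.
\item[(A4)] $|D_x|\le n^{0.2}$ for all $x$.
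\end{description}
By Lemma~\ref{lem:typical}, $\cA$ holds with high probability.

Consider an independent set of size four in $H$. Its first coordinates are not all distinct, by the definition of $D_x$, and no three of them are equal. So their multiplicities are $(2,1,1)$ or $(2,2)$, and the four sets $S_{x,T}$ are pairwise disjoint. By \eqref{eq:rprime}, the expected number of such independent sets is at most
\[
16^m\big(n^{3-5\cdot0.485}+n^{2-4\cdot0.485}\big)=o(n).
\]
By Lemma~\ref{lem:hitting} and Markov's inequality, we can therefore fix an outcome in $\cA$ with at most $n/2$ independent sets of size four and with $\E_\bY\Lambda_b(\Gamma_\bY)=O(n^2/q)$. For each of these independent sets delete one set $\{x\}\times\cT$ meeting it. The remaining graph $H'$ has $\alpha(H')\le3$. Theorem~\ref{thm:fibres}, applied to the remaining indices, gives
\[
\nn(H')=\Omega(bq)=\Omega(q\ln n).
\]

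Next we write $H$ as an intersection graph. By Lemma~\ref{lem:K4}, each $D_x$ is a union of $14$ independent sets of $\Gamma^*$. For each $x$, each such set $W$ and all $T,T'\in\cT$, put one new element into $S_{x,T}$ and into every $S_{y,T'}$ with $y\in W$. The latter sets already meet pairwise, so the new intersection graph is exactly $H$. The ground set now has at most $qr+14n4^m=O(q^2\ln n)$ elements, and $H$ has at most $n2^m\le q^2$ vertices.

Lemma~\ref{lem:gadget}, applied to $H'$, gives a graph $G$ of order $O_k(q^2\ln n)$ with $\alpha_k(G)\le3$ and $\nn(G^k)=\Omega(q\ln n)$. Taking $n$ as large as this bound on the order permits, we get $f_k(N,3)=\Omega(\sqrt{N\log N})$. Bounded $N$ is covered by decreasing $c_k$.
\end{proof}

\begin{lemma}\label{lem:K4}
If \textup{(A3)} holds, then the copies of $K_4$ through any one edge of $\Gamma^*$ cover at most $10$ vertices, and each $D_x$ is a union of $14$ independent sets of $\Gamma^*$.
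\end{lemma}

\begin{proof}
Start from an edge and add the copies of $K_4$ through it one at a time. A copy that brings one or two new vertices brings at least three or five new edges, respectively. So the number $v$ of vertices satisfies $1+\frac52(v-2)\le2.1v$ at every stage, which gives $v\le10$.

Now let $y\in D_x$ and start from the edge $xy$. While some neighbour $y'\in D_x$ of $y$ is missing, add the edge $yy'$ and a $K_4$ containing $x$ and $y'$. One, two or three new vertices bring at least three, five or seven new edges. So $1+\frac73(v-2)\le2.1v$ at every stage, which gives $v\le15$. Hence $\Gamma^*[D_x]$ has maximum degree at most $13$.
\end{proof}

\begin{lemma}\label{lem:typical}
The event $\cA$ holds with high probability. Moreover, condition on the layers of $1,\dots,x-1$, let $F\subseteq[x-1]$, and let $1\le j\le n^{1/3}$ be an integer. Then
\begin{equation}\label{eq:deleted}
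\PP\big(\textup{(A1)--(A3)}\text{ hold on }[x]\text{ and }|F\cap D_x|\ge27j\big)\le\big(|F|n^{-0.89}/j\big)^j.
\end{equation}
\end{lemma}

\begin{proof}
The intersections in (A1) are hypergeometric with mean $O(\ln n)$, so (A1) holds with high probability. Condition on the layers of $1,\dots,x-1$. We claim that every $W\subseteq[x-1]$ with $|W|\le n^{0.4}$ satisfies
\begin{equation}\label{eq:joint}
\PP\big(\text{(A1) holds on $[x]$ and $x$ is joined in $\Gamma^*$ to all of $W$}\big)\le n^{-0.485|W|}.
\end{equation}
For each $y\in W$ fix sets $T_y,T_y'\in\cT$ for which $S_{x,T_y}$ and $S_{y,T'_y}$ are to be disjoint. There are at most $4^{m|W|}$ choices. Reveal the layers of $x$ in turn. Layer $i$ must avoid $S_{y,T'_y}$ whenever $i\in T_y$. As long as (A1) is not violated, each of these sets has at least $r'-|W|\ln^2n=(1-o(1))r'$ elements outside the others and outside the earlier layers. So all layers succeed with probability at most $\exp(-(1-o(1))|W|r'^2/|\Omega|)$. Now \eqref{eq:rprime} gives \eqref{eq:joint}.

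By \eqref{eq:joint}, the probability that (A1) holds and $\Gamma^*$ contains a given set of $h=O(1)$ edges is at most $n^{-0.485h}$. As $2.1\cdot0.485>1$, a union bound gives (A3). Markov's inequality for the numbers of copies of $K_{1,1000}$ and $K_{2,1000}$ shows that (A1) holds and (A2) fails with probability $O(n^{1-0.005\cdot1000}+n^{2-0.01\cdot1000})$.

For \eqref{eq:deleted}, consider the triangles in $[x-1]$ that form a $K_4$ with $x$. By Lemma~\ref{lem:K4}, those meeting a given one cover at most $27$ vertices. So if $|F\cap D_x|\ge27j$, then $j$ of them are pairwise disjoint and meet $F$. By (A2), at most $|F|n^{0.56}$ triangles in $[x-1]$ meet $F$. Thus \eqref{eq:joint} bounds the probability by $(e|F|n^{0.56}/j)^jn^{-1.455j}$, which proves \eqref{eq:deleted}. Taking $F=[x-1]$ and $j=\lceil n^{0.12}\rceil$ gives (A4).
\end{proof}

\begin{lemma}\label{lem:hitting}
Uniformly over fixed $\bY$, we have $\E[\one_{\cA}\,\Lambda_b(\Gamma_\bY)]=O(n^2/q)$, where the expectation is over the layers.
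\end{lemma}

\begin{proof}
The sets $S_x=S_{x,Y_x}$ are independent uniform $r$-subsets of $\Omega$. List each in a uniformly random order. Put $u=n/(bq)$ and
\[
\pi_j=\prod_{i=0}^{j-1}\Big(1-\frac r{qr-i}\Big),\qquad p=\pi_r=n^{-0.495+o(1)}.
\]
Then $\pi_j$ is the probability that $S_y$ avoids $j$ given elements, and $up=n^{0.004+o(1)}$. Write $\xi_y=\one_{S_y}-\one/q\in\mathbb R^\Omega$. Let $\mathcal B$ be the event that $\cA$ and the following hold.
\begin{description}
\item[(B1)] For all $x$, $j<r$, $a\in\Omega$ and residue classes $C$ modulo $b$, at most $2u\pi_j$ of the sets $S_y$ with $y\in C$ and $y<x$ contain $a$ and avoid the first $j$ elements of $S_x$.
\item[(B2)] $\|\sum_y\xi_y\xi_y^*\|\le r\ln^2n$.
\end{description}
Given the ordered set $S_x$, the count in (B1) is binomial with mean at most $(1+o(1))u\pi_j$. Also $\|\xi_y\|^2\le r$ and $\|\sum_y\E\xi_y\xi_y^*\|\le2n/q\le r$. By the scalar and matrix Chernoff bounds, (B1) and (B2) hold with probability at least $1-1/n$.

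We verify \eqref{eq:hit} with $\rho=\ln n/(2000u)$ by exposing $x=1,\dots,n$ in turn. Condition on everything before $x$, and let $F\subseteq C\cap[x-1]$ have size $f$. It suffices to prove
\begin{equation}\label{eq:row}
\PP\big(\text{the conditions of $\mathcal B$ hold on $[x]$ and $x$ has no $\Gamma_\bY$-neighbour in $F$}\big)\le n^{1-f/(2000u)}.
\end{equation}
This is trivial for $f<u$, so let $f\ge u$. Let $F_j$ be the set of $y\in F$ for which $S_y$ avoids the first $j$ elements of $S_x$. The event in \eqref{eq:row} gives $F_r\subseteq D_x$. So it implies $|F\cap D_x|\ge fp/2$ or $|F_r|\le fp/2$.

The first alternative is impossible for $f>n^{0.8}$, by (A4). For $f\le n^{0.8}$ apply \eqref{eq:deleted} with $j=\lceil f/u\rceil$, noting that $27j\le fp/2$. The probability is at most $n^{-0.3f/u}$.

For the second alternative, observe that $M_j=|F_j|/\pi_j$ is a martingale with $M_0=f$. We stop it at the first $j$ for which (B1) fails for this $x$. Its increments then have absolute value at most $2u\pi_j/\pi_{j+1}\le3u$. By (B2),
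\[
\sum_{a\in\Omega}\Big(|\{y\in F_j:a\in S_y\}|-\frac{|F_j|}q\Big)^2=\Big\|\sum_{y\in F_j}\xi_y\Big\|^2\le|F_j|\,r\ln^2n.
\]
So the next increment has conditional variance $O(M_j\ln^2n/(qp))$.

If $M_r\le f/2$, let $i<r$ be the last index with $M_i\ge f$. From time $i$ on, the martingale stays below $f+3u\le4f$. Hence it drops by at least $f/2$ while its conditional variances sum to $O(f\ln^3n/p)$. Apply \eqref{eq:freedman} to $-M$, started at each of the $r$ possible times $i$. The probability is at most
\[
r\Big(\frac{O(\ln^3n)}{up}\Big)^{f/(6u)}\le r\,n^{-f/(2000u)}.
\]
This proves \eqref{eq:row}, and multiplying over $x$ gives \eqref{eq:hit}.

By Lemma~\ref{lem:cuts}, outside an event of probability at most $2/n$, the event $\cA$ implies $\Lambda_b(\Gamma_\bY)=O(bnu)=O(n^2/q)$. Since $\Lambda_b\le n^2$ always, the lemma follows.
\end{proof}

\section{Separation for powers of either parity}\label{sec:all}

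\subsection{Independence number two costs a logarithmic factor}

\begin{theorem}\label{thm:two}
For every fixed $k\ge1$ we have $f_k(N,2)=\Theta(\sqrt{N/\log N})$.
\end{theorem}

\begin{proof}
A triangle-free graph on $n$ vertices has an independent set of size $\Omega(\sqrt{n\log n})$ \cite{AKS}. Removing such sets repeatedly from the complement of $G^k$ covers $G^k$ by $O(\sqrt{N/\log N})$ cliques.

For the lower bound take the graph from Lemma~\ref{lem:trianglefree} below, and add edges until it is maximal triangle-free. This does not decrease $\nn$ of the complement. Now two distinct vertices are non-adjacent exactly when they have a common neighbour. So the complement is the intersection graph of the neighbourhoods, on a ground set of size at most $n$. Lemma~\ref{lem:gadget} applies for both parities of $k$.
\end{proof}

The graph we need has the density of Kim's Ramsey graphs \cite{Kim}. We build it one vertex at a time, with martingale weights in the style of Johansson \cite{Joh}.

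\begin{lemma}\label{lem:trianglefree}
There is a triangle-free graph $\Gamma$ on at most $n$ vertices with $\nn(\overline\Gamma)=\Omega(\sqrt{n/\log n})$.
\end{lemma}

\begin{proof}
Put $p=\frac1{100}\sqrt{\ln n/n}$ and $\Delta=pn$. Start with $n_0=\lceil n^{0.8}\rceil$ isolated vertices. Call a graph with adjacency matrix $A$ \emph{good} if its degrees are at most $3\Delta$ and $\|A-p\one\one^*\|\le n^{1/3}$. The initial graph is good.

Given a good graph on $[x]$, $x<n$, we choose the neighbourhood $S$ of $x+1$ in a \emph{round} of $r=\lfloor px\rfloor$ steps. Start with weights $w_v=1$, and write $w(F)=\sum_{v\in F}w_v$. In each step pick a vertex $a$ with probability $w_a/w([x])$ and add it to $S$. Then give weight zero to its closed neighbourhood $N[a]$, and give every other vertex $v$ the weight
\[
w_v'=\frac{w_v}{1-w(N[v])/w([x])}.
\]
Each weight is a martingale. The set $S$ is independent, so no triangle is created. The construction \emph{fails}, and everything is frozen, as soon as a round produces a graph that is not good or one of the inequalities
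\begin{equation}\label{eq:regular}
w(N[v])\le4\Delta\quad(v\in[x]),\qquad|w([x])-x|\le n^{0.15}\sqrt x
\end{equation}
is violated. Let $\mathcal B$ be the event that it never fails.

We first estimate the martingales. By \eqref{eq:regular} all weights, including the $w'_v$, are at most $e^{5p\Delta}\le n^{0.001}$. Let $\phi\in\mathbb R^x$ and put $\psi_v=\phi_vw'_v$. Up to a term not depending on $a$, a step changes $\langle\phi,w\rangle$ by $-((A+I-p\one\one^*)\psi)_a$. Each $a$ has probability at most $2n^{0.001}/x$. So over one round the conditional variances of $\langle\phi,w\rangle$ sum to at most
\begin{equation}\label{eq:variance}
2pn^{0.003}(n^{1/3}+1)^2\|\phi\|^2\le n^{0.18}\|\phi\|^2.
\end{equation}
A step lowers $w(F)$ by at most $5\Delta$ and raises it by at most $5\Delta w(F)/x$. Hence \eqref{eq:freedman} shows that a given round violates \eqref{eq:regular} with probability at most $\exp(-n^{0.03})$.

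Next we show that the graph stays good. Given the earlier rounds, a vertex lies in $S$ with probability at most $(1+o(1))p$, since its weight has mean $1$. By Chernoff's bound all degrees stay below $3\Delta$ with high probability. Let $w^j$ be the weight vector before step $j$, let $a_j$ be the vertex picked, and put
\[
\zeta_x=\sum_j\Big(e_{a_j}-\frac{w^j}{w^j([x])}\Big)+\frac1x\sum_{j=1}^r(w^j-\one).
\]
The first sum is over the steps performed, and $\zeta_x=0$ if the construction failed in an earlier round. Given the earlier rounds, $\zeta_x$ has mean zero and norm at most $n^{0.26}$. By \eqref{eq:variance} its covariance matrix has norm at most $4pn^{0.001}+2p^2n^{0.18}\le n^{-0.49}$. The matrix Freedman inequality, with $B=n^{0.26}$ and $V=n^{0.52}$, shows that with high probability all partial sums of $\sum_xe_{x+1}\zeta_x^*$ have norm at most $n^{0.3}$. In a completed round \eqref{eq:regular} gives
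\[
\|\one_S-p\one-\zeta_x\|\le2pn^{0.151}+x^{-1/2}\le n^{-0.3},
\]
so these errors form a matrix of Frobenius norm at most $n^{0.2}$. Therefore
\[
\|A-p\one\one^*\|\le pn_0+p+2n^{0.3}+2n^{0.2}\le n^{1/3}
\]
throughout, and $\mathcal B$ holds with high probability.

Finally, condition on the earlier rounds and fix a non-empty $F\subseteq[x]$. By \eqref{eq:freedman} and \eqref{eq:variance}, the weight $w(F)$ falls to $|F|/2$ with probability at most $n^{-0.3|F|/(10\Delta)}\le e^{-p|F|}$. Until it does, each step picks a vertex of $F$ with probability at least $|F|/(3x)$. So the round is completed with $S\cap F=\emptyset$ with probability at most $2e^{-p|F|/4}$.

Thus the graph $\Gamma$ induced on the $n-n_0$ added vertices satisfies \eqref{eq:hit} with $b=1$ and $\rho=p/4$. By Lemma~\ref{lem:cuts} and \eqref{eq:scalar}, some outcome has $\nn(\overline\Gamma)=\Omega(pn/\ln n)$.
\end{proof}

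\subsection{Odd powers allow larger separation}

\begin{corollary}\label{cor:ratio}
Fix $k\ge1$. The maximum of $\nn(G^k)/\alpha_k(G)$ over graphs with at most $N$ vertices is $\Theta(\sqrt{N\log N})$ if $k$ is even and $\Theta(N/\log^2N)$ if $k$ is odd.
\end{corollary}

\begin{proof}
For even $k$ use Lemma~\ref{lem:upper} and the case $s=3$ of Theorem~\ref{thm:even}. For odd $k$, recall that almost all $n$-vertex graphs $H$ have $\nn(H)/\alpha(H)=\Theta(n/\log^2n)$ \cite{CZ}, and apply Lemma~\ref{lem:gadget}. Conversely, Erd\H os \cite{Erd} proved that the chromatic number of an $N$-vertex graph is $O(N/\log^2N)$ times its clique number. Apply this to the complement of $G^k$.
\end{proof}

The two parities already have different exponents at $s=3$. The exponent below is the one Haviv \cite{Hav} obtained for minrank over finite fields, and the deletion argument is that of Krivelevich \cite{Kri}.

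\begin{corollary}\label{cor:odd}
For fixed odd $k$ and fixed $s\ge3$ we have $f_k(N,s)=\Omega(N^{s/(s+2)}/\log N)$.
\end{corollary}

\begin{proof}
Let $p=cn^{-2/(s+2)}$ with $c=c(s)>0$ small, and put $\rho=p/(s^2+s)$. Obtain a $K_{s+1}$-free graph $\Gamma$ from $G(n,p)$ by deleting the edges of a maximal edge-disjoint family of copies of $K_{s+1}$.

Suppose that a non-empty set $F$ of pairs misses $\Gamma$. Then either $F$ contains at most $p|F|/2$ edges of $G(n,p)$, or it meets $j=\lceil\rho|F|\rceil$ edge-disjoint copies. The first event has probability at most $e^{-p|F|/8}$. The expected number of copies meeting $F$ is at most $|F|n^{s-1}p^{\binom{s+1}2}\le cp|F|$, so the second has probability at most $(ecp|F|/j)^j\le e^{-j}$. Hence \eqref{eq:hit} holds with $b=1$ and $\mathcal B$ the certain event. Now use Lemma~\ref{lem:cuts}, \eqref{eq:scalar} and Lemma~\ref{lem:gadget}.
\end{proof}

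\section{Concluding remarks}

Since $f_k(N,1)=1$, Theorems~\ref{thm:even} and~\ref{thm:two} give the order of $f_k(N,s)$ for every $s$ when $k$ is even. All upper bounds come from clique covers and all lower bounds allow Hermitian weights. So the same orders hold for real weights and for the clique cover number of $G^k$.

For odd $k$, Lemma~\ref{lem:gadget} reduces the problem to $k=1$. We have not determined the exponent in that case for fixed $s\ge3$. It lies between $s/(s+2)$, by Corollary~\ref{cor:odd}, and the value $1-1/s$ given by clique covers. The Ramsey graphs of Brada\v c \cite{Bra} attain the latter exponent for the clique cover number, but we do not know their inertia bound.

Finally, the graphs in \cite{ABM} are Cayley graphs, whereas our constructions impose no symmetry. It would be interesting to know whether vertex-transitive graphs with $\alpha_k(G)=2$ allow an exponent independent of $k$.

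\end{document}
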